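\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{An approximate version of the Ho\`ang-Reed conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho\`ang and Reed conjectured in 1987 that every digraph of minimum out-degree~$d$ contains a forest of~$d$
directed cycles, that is, a sequence of~$d$ directed cycles each meeting the union of its predecessors in at
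most one vertex. Their conjecture implies the Caccetta-H\"aggkvist conjecture. The recent proof of the
Bermond-Thomassen conjecture for large~$k$ gives forests of about~$d/2$ cycles, and vertex-disjoint cycles
cannot give more.

We show that every digraph of minimum out-degree~$d$ and order~$\exp(o(\sqrt d))$ contains a forest of
$\bigl(\frac{1}{2\ln 2}-o(1)\bigr)d>0.72d$ cycles, and that every digraph of minimum out-degree~$d$ contains
such a forest as a butterfly minor. We also prove that, for these orders, the best possible constant equals the
optimal constant in a weighted inequality about a single cycle.
\end{abstract}

\section{Introduction}

One out-neighbor at every vertex is enough to force a directed cycle. How many cycles with little overlap are
forced by a larger minimum out-degree is a much harder question. For cycles that do not overlap at all, Bermond
and Thomassen~\cite{BT} conjectured in 1981 that minimum out-degree~$2k-1$ forces~$k$ vertex-disjoint directed
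cycles. The case~$k=2$ is due to Thomassen~\cite{Tho83} and the case~$k=3$ to Lichiardopol, P\'or and
Sereni~\cite{LPS}, while Alon~\cite{Alon} and Buci\'c~\cite{Bucic} gave linear bounds for all~$k$. Progress
in~2026 was rapid. Bessy, Muis, Sereni, Steiner and Wiederrecht~\cite{BMSSW} obtained the exact bound for cycles
in which one arc may point the wrong way. Bang-Jensen, Wang and Wang~\cite{BWW} then proved the conjecture
asymptotically, and Ai and Yi~\cite{AY} proved it for all~$k\ge 10^{9000}$.

Thus minimum out-degree~$d$ forces about~$d/2$ disjoint cycles, and the complete digraph on~$d+1$ vertices shows
that it forces no more. The factor~$2$ is expected to disappear once the cycles may touch. A sequence
$C_1,\dotsc,C_m$ of directed cycles is a \emph{forest of~$m$ cycles} if
\[
\Bigl|V(C_i)\cap\bigcup_{j<i}V(C_j)\Bigr|\le 1\qquad\text{for every }i\in\{2,\dotsc,m\}.
\]

\begin{conjecture}[Ho\`ang-Reed conjecture~\cite{HR}]\label{conj:HR}
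Every digraph~$D$ with~$\delta^+(D)\ge d$ contains a forest of~$d$ cycles.
\end{conjecture}

A forest of~$d$ cycles, all of length at least~$g$, has at least~$(g-1)d+1$ vertices. Hence
Conjecture~\ref{conj:HR} implies the Caccetta-H\"aggkvist conjecture~\cite{CH}, which asserts that a digraph with
minimum out-degree~$d$ and no directed cycle shorter than~$g$ has at least that many vertices.
Conjecture~\ref{conj:HR} was proved for~$d=2$ by Thomassen~\cite{Tho85a}, for~$d=3$ by Welhan~\cite{Welhan}, and
for tournaments by Havet, Thomass\'e and Yeo~\cite{HTY}. One cannot hope to find all the cycles through a common
vertex: Thomassen~\cite{Tho85b} constructed digraphs of arbitrarily large minimum out-degree with no three cycles
that share one vertex and are otherwise disjoint.

For large~$d$, the best general bound that we are aware of is the bound~$\lceil d/2\rceil$ given by the disjoint
cycles of~\cite{AY}. We know of no better constant even for digraphs whose order is linear in~$d$, the setting
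of the triangle case of the Caccetta-H\"aggkvist conjecture. Our first result passes the barrier of~$1/2$ for
all orders up to~$\exp(o(\sqrt d))$. Note that $1/(2\ln 2)=0.7213\ldots$

\begin{theorem}\label{thm:main}
Let~$d$ be a positive integer. Every digraph~$D$ on~$n$ vertices with~$\delta^+(D)\ge d$ contains a forest of at least
\[
\frac{d}{2\ln 2}-16\,d^{4/5}(\ln n)^{2/5}
\]
cycles.
\end{theorem}

In fact, we identify the best possible constant in this range. Given non-negative vertex weights~$w$, the
\emph{reduced weight} of a cycle~$C$ is its weight once a heaviest vertex has been discarded:
\[
\widehat w(C)\coloneqq \sum_{v\in V(C)}w(v)-\max_{v\in V(C)}w(v).
\]
Let~$\gamma$ be the largest real number with the following property: for every digraph~$D$
with~$\delta^+(D)\ge 1$ and every $w\colon V(D)\to[0,\infty)$, some directed cycle~$C$ of~$D$ satisfies
\begin{equation}\label{eq:gamma}
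\gamma\cdot\delta^+(D)\cdot\widehat w(C)\le \sum_{v\in V(D)}w(v).
\end{equation}
Long directed cycles with unit weights show that~$\gamma\le 1$. Theorem~\ref{thm:main} is the combination of the
next two results.

\begin{theorem}\label{thm:weighted}
It holds that $\gamma\ge \dfrac{1}{2\ln 2}$.
\end{theorem}

\begin{theorem}\label{thm:round}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{round-lower} Every digraph~$D$ on~$n$ vertices with~$\delta^+(D)\ge d\ge1$ contains a forest of at least
$\gamma d-16\,d^{4/5}(\ln n)^{2/5}$ cycles.
\item\label{round-upper} For every~$\eta>0$ and every sufficiently large~$d$, there is a digraph~$D$
of order~$O_\eta(d)$ with~$\delta^+(D)\ge d$ in which every forest has at most~$(\gamma+\eta)d$ cycles.
\end{enumerate}
\end{theorem}

\noindent So for digraphs of order~$\exp(o(\sqrt d))$, the asymptotic form of Conjecture~\ref{conj:HR} is
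\emph{equivalent} to the equality~$\gamma=1$. If it fails in this range, then it already fails for blow-ups of
one fixed digraph.

The equality~$\gamma=1$ is a weighted strengthening of the Caccetta-H\"aggkvist conjecture. Indeed, suppose
that~$\gamma=1$, and let~$D$ have~$n$ vertices, minimum out-degree~$d\ge1$ and no directed cycle shorter than~$g$.
Substituting a copy of~$D$ for each vertex of~$D$ gives a digraph of order~$n^2$ and minimum
out-degree~$d(n+1)$, again with no directed cycle shorter than~$g$. With unit weights, \eqref{eq:gamma} yields
$(g-1)d(n+1)\le n^2$, and therefore~$n\ge(g-1)d+1$.

The restriction on the order can be dropped if the forest is only required to be a butterfly minor.

\begin{corollary}\label{cor:minor}
Every digraph~$D$ with~$\delta^+(D)\ge d\ge 2$ has a butterfly minor that contains a forest of
$\gamma d-O\bigl(d^{4/5}(\ln d)^{2/5}\bigr)$ cycles.
\end{corollary}

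These results do not settle Conjecture~\ref{conj:HR}, nor any of the remaining cases of the Bermond-Thomassen
conjecture. We do not know the value of~$\gamma$, and we were unable to remove the dependence on~$n$ from
Theorem~\ref{thm:main}. For disjoint cycles, one bounds the order of a counterexample by contracting arcs. This
does not work for forests, because two cycles touching at a contracted vertex may share a whole path of the
original digraph.

Our methods build on those of Bang-Jensen, Wang and Wang~\cite{BWW}. From them we take the use of weighted
directed balls, and the deletion of cycles chosen in a random vertex set under the control of inverse powers of
the out-degrees; see also~\cite{AY}. In the unweighted setting, bounding the growth of a ball by induction
follows Shen's approach to the Caccetta-H\"aggkvist conjecture~\cite{Shen}. The new ingredient is the reduced
weight. We construct the forest backwards, leaving the heaviest vertex of each cycle in place for later use.
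Reduced weights turn out to obey a stronger inequality than ordinary weights, for which the complete digraph
limits the constant to~$1/2$.

\paragraph*{Notation and Terminology.} Digraphs are finite and non-empty, without loops or parallel arcs;
antiparallel arcs are allowed and form a cycle of length~$2$. From now on, all paths and cycles are directed. We
write~$V(D)$ for the vertex set of~$D$, $N^+(v)$ and~$N^-(v)$ for the out- and in-neighborhood of~$v$,
and~$D[X]$ for the subdigraph induced by~$X$. An arc~$(u,v)$ is \emph{contractible} if it is the only arc
leaving~$u$ or the only arc entering~$v$. A \emph{butterfly minor} of~$D$ is obtained from~$D$ by repeatedly
deleting vertices, deleting arcs and contracting contractible arcs. A \emph{weighting} of~$D$ is a function
$w\colon V(D)\to[0,\infty)$. For~$X\subseteq V(D)$ we put $w(X)\coloneqq\sum_{v\in X}w(v)$, and if~$X$ is
non-empty, $\widehat w(X)\coloneqq w(X)-\max_{v\in X}w(v)$. Two elementary properties of reduced weights are
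used below.

\begin{observation}\label{obs}
Let~$w$ be a weighting of a digraph~$D$.
\begin{enumerate}
\item\label{obs-mono} If $\varnothing\ne X\subseteq Y\subseteq V(D)$ and~$p\in V(D)$, then
$\widehat w(X)\le w(Y\setminus\{p\})$. In particular, $\widehat w(X)\le\widehat w(Y)$.
\item\label{obs-forest} If~$C_1,\dotsc,C_m$ is a forest of cycles in~$D$, then
$\sum_{i=1}^m\widehat w(C_i)\le w(V(D))$.
\end{enumerate}
\end{observation}
\begin{proof}
We have $\widehat w(X)\le w(X\setminus\{p\})\le w(Y\setminus\{p\})$, and the second assertion
of~\ref{obs-mono} follows by taking a heaviest vertex of~$Y$ as~$p$. For~\ref{obs-forest}, the sets
$V(C_i)\setminus\bigcup_{j<i}V(C_j)$ are pairwise disjoint. The $i$-th one omits at most one vertex of~$C_i$, so
its weight is at least~$\widehat w(C_i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}

We show that a ball of radius~$1/2$ around any vertex is heavy, and then that on average such a ball carries at
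most half of the total weight.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Put~$c\coloneqq 1/(2\ln 2)$. Assume that~\eqref{eq:gamma}, with~$c$ in place of~$\gamma$, fails for some
digraph~$D$ and weighting~$w$, and choose~$D$ with as few vertices as possible. Write~$V\coloneqq V(D)$
and~$r\coloneqq\delta^+(D)\ge 1$. Every cycle~$C$ satisfies $c\,r\,\widehat w(C)>w(V)\ge0$. We may therefore
scale~$w$ so that the smallest reduced weight of a cycle is~$1$. Then
\begin{equation}\label{eq:counter}
\widehat w(C)\ge 1\ \text{ for every cycle }C,\qquad\text{and}\qquad 0<w(V)<cr .
\end{equation}

\begin{claim}\label{c1}
Every non-empty proper subset~$X$ of~$V$ satisfies $\delta^+(D[X])\le w(X)/c$.
\end{claim}
\begin{claimproof}
We may assume that~$\delta^+(D[X])\ge1$. By the minimality of~$D$, some cycle~$C$ of~$D[X]$ satisfies
$c\,\delta^+(D[X])\,\widehat w(C)\le w(X)$, and~$\widehat w(C)\ge1$ by~\eqref{eq:counter}.
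\end{claimproof}

For distinct vertices~$u$ and~$v$, let~$\rho(u,v)$ be the minimum total weight of the \emph{internal} vertices of
a path from~$u$ to~$v$, with~$\rho(u,v)\coloneqq\infty$ if there is no such path.

\begin{claim}\label{c2}
If~$u\ne v$, then $\rho(u,v)+\rho(v,u)+\min\{w(u),w(v)\}\ge 1$.
\end{claim}
\begin{claimproof}
We may assume that both distances are finite and that~$w(u)\ge w(v)$. Let~$Y$ be the vertex set of the union of
two paths attaining~$\rho(u,v)$ and~$\rho(v,u)$. This union contains a cycle~$C$. By~\eqref{eq:counter} and
Observation~\ref{obs}-\ref{obs-mono},
\[
1\le\widehat w(C)\le w(Y\setminus\{u\})\le\rho(u,v)+\rho(v,u)+w(v).\qedhere
\]
\end{claimproof}

Seen from~$u$, we think of a vertex~$v$ as occupying the interval from~$\rho(u,v)$ to~$\rho(u,v)+w(v)$.
For~$u\in V$ and~$t\in[0,1/2]$, define
\begin{align*}
B_u(t)&\coloneqq\{v\ne u\mid \rho(u,v)+w(v)\le t\},\\
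S_u(t)&\coloneqq\{v\ne u\mid \rho(u,v)\le t<\rho(u,v)+w(v)\},\\
a_{uv}(t)&\coloneqq\min\bigl\{w(v),\,\max\{0,\,t-\rho(u,v)\}\bigr\}\qquad(v\ne u),
\end{align*}
and let $W_u(t)\coloneqq\sum_{v\ne u}a_{uv}(t)$. The function~$W_u$ is continuous and piecewise linear,
$W_u(0)=0$, and $W_u'(t)=|S_u(t)|$ for all but finitely many~$t$. Moreover~$w(B_u(t))\le W_u(t)$,
because~$a_{uv}(t)=w(v)$ for each~$v\in B_u(t)$.

\begin{claim}\label{c3}
For all~$u\in V$ and~$t\in[0,1/2]$, we have $|S_u(t)|\ge r-W_u(t)/c$.
\end{claim}
\begin{claimproof}
Write~$B\coloneqq B_u(t)$ and~$S\coloneqq S_u(t)$, so that $B\cup S=\{v\ne u\mid\rho(u,v)\le t\}$. This set
contains~$N^+(u)$. Hence~$|S|\ge r$ if~$B$ is empty, and we may assume that it is not.

Let~$v\in B$, let~$P$ be a path from~$u$ to~$v$ attaining~$\rho(u,v)$, and let~$x\in N^+(v)$. If~$x=u$, then~$P$
and the arc~$(v,u)$ form a cycle of reduced weight at most $\rho(u,v)+w(v)\le t<1$, contrary
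to~\eqref{eq:counter}. So~$x\ne u$. Either~$x$ lies on~$P$ or it extends~$P$, and in both cases
$\rho(u,x)\le\rho(u,v)+w(v)\le t$. Thus all out-neighbors of the vertices of~$B$ lie in~$B\cup S$, which gives
$\delta^+(D[B])\ge r-|S|$. As~$u\notin B$, Claim~\ref{c1} applies to~$B$ and yields
$r-|S|\le w(B)/c\le W_u(t)/c$.
\end{claimproof}

\begin{claim}\label{c4}
For every~$u\in V$, we have $W_u(1/2)\ge cr/2$.
\end{claim}
\begin{claimproof}
By Claim~\ref{c3}, the derivative of~$e^{t/c}W_u(t)$ is at least~$re^{t/c}$ for all but finitely many~$t$.
Integrating over~$[0,1/2]$ gives $W_u(1/2)\ge cr\bigl(1-e^{-1/(2c)}\bigr)$, and~$e^{-1/(2c)}=1/2$.
\end{claimproof}

We now abbreviate~$a_{uv}(1/2)$ to~$a_{uv}$.

\begin{claim}\label{c5}
If~$u\ne v$, then $w(u)\,a_{uv}+w(v)\,a_{vu}\le w(u)\,w(v)$.
\end{claim}
\begin{claimproof}
Since~$a_{uv}\le w(v)$ and~$a_{vu}\le w(u)$, the inequality holds if~$a_{uv}$ or~$a_{vu}$ is zero. If both are
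positive, then Claim~\ref{c2} gives
\[
a_{uv}+a_{vu}\le\bigl(\tfrac12-\rho(u,v)\bigr)+\bigl(\tfrac12-\rho(v,u)\bigr)\le\min\{w(u),w(v)\}.
\]
Hence $w(u)a_{uv}+w(v)a_{vu}\le\max\{w(u),w(v)\}\cdot\min\{w(u),w(v)\}=w(u)w(v)$.
\end{claimproof}

Using Claim~\ref{c4}, and then summing Claim~\ref{c5} over all unordered pairs of distinct vertices, we obtain
\[
\frac{cr}{2}\,w(V)\le\sum_{u\in V}w(u)\,W_u(1/2)
=\sum_{\{u,v\}}\bigl(w(u)a_{uv}+w(v)a_{vu}\bigr)\le\frac{w(V)^2}{2}.
\]
This contradicts~\eqref{eq:counter}, and Theorem~\ref{thm:weighted} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}}

For the lower bound, we repeatedly choose a cycle and delete all but one of its vertices. A single cycle may meet
some out-neighborhoods many times, so we track a smoothed minimum out-degree. Inequality~\eqref{eq:gamma} lets us
keep its decrease close to~$1/\gamma$ per cycle.

\begin{proof}[Proof of Theorem~\ref{thm:round}\,\ref{round-lower}]
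Write~$V\coloneqq V(D)$ and set
\[
\eps\coloneqq\Bigl(\frac{(\ln n)^2}{d}\Bigr)^{1/5},\qquad L\coloneqq\frac{\ln n}{\eps}.
\]
We need a forest of at least~$(\gamma-16\eps)d$ cycles. Since~$\gamma\le1$, we may assume that~$\eps<1/16$. As
$n\ge d+1\ge2$, this forces~$n\ge3$, and thus~$L>16$.

For~$X\subseteq V$ and~$v\in V$, let $d_v(X)\coloneqq|N^+(v)\cap X|$, and let $r(X)\coloneqq\min_{v\in V}d_v(X)$.
The minimum ranges over all of~$V$, including the vertices outside~$X$. Define
\[
\sigma(X)\coloneqq\Bigl(\sum_{v\in V}d_v(X)^{-L}\Bigr)^{-1/L}
\]
if~$r(X)>0$, and~$\sigma(X)\coloneqq0$ otherwise. When~$r(X)>0$, the sum lies between~$r(X)^{-L}$
and~$n\,r(X)^{-L}$. Since~$n^{-1/L}=e^{-\eps}\ge1-\eps$, it follows that
\begin{equation}\label{eq:sigma}
(1-\eps)\,r(X)\le\sigma(X)\le r(X).
\end{equation}

For the next three claims, fix a set~$X\subseteq V$ with~$\sigma(X)\ge12\eps d$. Write~$d_v$, $r$ and~$\sigma$
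for~$d_v(X)$, $r(X)$ and~$\sigma(X)$, and put
\[
q\coloneqq\frac{6\ln n}{\eps^2r}.
\]
By~\eqref{eq:sigma} we have $r\ge12\eps d=12(\ln n)^2/\eps^4$, so
\begin{equation}\label{eq:q}
q\le\frac{\eps^2}{2\ln n}=\frac{\eps}{2L}.
\end{equation}

\begin{claim}\label{c6}
There is a set~$S\subseteq X$ such that $(1-\eps)qd_v\le d_v(S)\le(1+\eps)qd_v$ for every~$v\in V$.
\end{claim}
\begin{claimproof}
Put each vertex of~$X$ into~$S$ independently with probability~$q$. For each~$v\in V$, the variable~$d_v(S)$ is
binomial with mean $qd_v\ge qr=6(\ln n)/\eps^2$. By the Chernoff bound, it deviates from its mean by more
than~$\eps qd_v$ with probability at most $2\exp(-\eps^2qd_v/3)\le2n^{-2}$. The probability that this happens for
some~$v$ is at most~$2/n<1$.
\end{claimproof}

Fix such a set~$S$. It is non-empty, and $\delta^+(D[S])\ge(1-\eps)qr>0$. For~$v\in V$, let
$\pi_v\coloneqq(\sigma/d_v)^L$, so that~$\sum_{v\in V}\pi_v=1$.

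\begin{claim}\label{c7}
There are a cycle~$C$ in~$D[S]$ and a vertex~$p\in V(C)$ such that the numbers
$h_v\coloneqq d_v(V(C)\setminus\{p\})/d_v$ satisfy
\[
(L+1)h_v\le\eps\ \text{ for every }v\in V,\qquad\text{and}\qquad
\sum_{v\in V}\pi_vh_v\le\frac{1}{\gamma(1-\eps)^2r}.
\]
\end{claim}
\begin{claimproof}
Define a weighting of~$D[S]$ by
\[
w(x)\coloneqq\sum_{v\in N^-(x)}\frac{\pi_v}{d_v}\qquad(x\in S),
\]
where~$N^-(x)$ is taken in~$D$. For each~$Y\subseteq S$ we then have $w(Y)=\sum_{v\in V}\pi_v\,d_v(Y)/d_v$. In
particular, $w(S)\le(1+\eps)q$ by Claim~\ref{c6}. Let~$C$ be a cycle given by~\eqref{eq:gamma} for~$D[S]$
and~$w$, and let~$p$ be a heaviest vertex of~$C$. Recalling from Theorem~\ref{thm:weighted} that~$\gamma>0$, we get
\[
\sum_{v\in V}\pi_vh_v=\widehat w(C)\le\frac{w(S)}{\gamma\,\delta^+(D[S])}
\le\frac{1+\eps}{\gamma(1-\eps)r}\le\frac1{\gamma(1-\eps)^2r}.
\]
Finally, $V(C)\subseteq S$ implies that~$h_v\le(1+\eps)q$. By~\eqref{eq:q}, it follows that
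$(L+1)h_v\le\frac12(1+\frac1L)(1+\eps)\eps\le\eps$.
\end{claimproof}

\begin{claim}\label{c8}
The set $X'\coloneqq X\setminus(V(C)\setminus\{p\})$ satisfies $\sigma(X')\ge\sigma-\dfrac1{\gamma(1-\eps)^3}$.
\end{claim}
\begin{claimproof}
For every~$v\in V$ we have $d_v(X')=(1-h_v)d_v>0$. The mean value theorem, Bernoulli's inequality and
Claim~\ref{c7} give
\[
(1-h_v)^{-L}\le1+\frac{Lh_v}{(1-h_v)^{L+1}}\le1+\frac{Lh_v}{1-(L+1)h_v}\le1+\frac{Lh_v}{1-\eps}.
\]
Let $y\coloneqq\frac1{1-\eps}\sum_{v\in V}\pi_vh_v$. Then
\[
\sigma(X')^{-L}=\sigma^{-L}\sum_{v\in V}\pi_v(1-h_v)^{-L}\le\sigma^{-L}(1+Ly)\le\sigma^{-L}e^{Ly},
\]
and so $\sigma(X')\ge\sigma e^{-y}\ge\sigma-\sigma y$. Since~$\sigma\le r$ by~\eqref{eq:sigma}, Claim~\ref{c7}
shows that $\sigma y\le1/(\gamma(1-\eps)^3)$.
\end{claimproof}

We can now construct the forest. Let~$X_0\coloneqq V$, so that~$\sigma(X_0)\ge(1-\eps)d$ by~\eqref{eq:sigma}.
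As long as~$\sigma(X_{i-1})\ge12\eps d$, apply Claims~\ref{c6}--\ref{c8} to~$X_{i-1}$. They provide a
cycle~$C_i$ in~$D[X_{i-1}]$, a vertex~$p_i$ of~$C_i$, and the set
$X_i\coloneqq X_{i-1}\setminus(V(C_i)\setminus\{p_i\})$. Each step removes at least one vertex, so the process
stops, say after~$m$ steps. Then~$\sigma(X_m)<12\eps d$, and Claim~\ref{c8} implies that
\[
m\ge\gamma(1-\eps)^3(1-13\eps)d\ge\gamma(1-16\eps)d\ge(\gamma-16\eps)d.
\]
All cycles~$C_j$ with~$j>i$ lie in~$D[X_i]$, and~$V(C_i)\cap X_i=\{p_i\}$. Therefore $C_m,C_{m-1},\dotsc,C_1$, in
this order, is a forest of~$m$ cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}\,\ref{round-upper}]
By the maximality of~$\gamma$, inequality~\eqref{eq:gamma} with~$\gamma+\eta$ in place of~$\gamma$ fails for some
digraph~$H$ and weighting~$w$. Write~$r\coloneqq\delta^+(H)\ge1$. After scaling~$w$, every cycle of~$H$ has
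reduced weight at least~$1$, and $w(V(H))<(\gamma+\eta)r$.

Let~$s\coloneqq\lceil d/r\rceil$. Define~$D$ on the vertex set $V(H)\times\{1,\dotsc,s\}$ by adding an arc
from~$(u,i)$ to~$(v,j)$ whenever~$(u,v)$ is an arc of~$H$. Then~$D$ has order~$O_\eta(d)$,
and~$\delta^+(D)=sr\ge d$. Give each vertex~$(v,i)$ the weight~$w(v)$.

A cycle~$C$ of~$D$ projects onto a closed walk of~$H$, which contains a cycle~$C'$. Thus~$V(C)$ contains a copy
of each vertex of~$C'$, and Observation~\ref{obs}-\ref{obs-mono} shows that~$C$ has reduced weight at least
$\widehat w(C')\ge1$. By Observation~\ref{obs}-\ref{obs-forest}, every forest in~$D$ has at most
$s\cdot w(V(H))$ cycles. As~$d$ tends to infinity, $s\cdot w(V(H))/d$ tends to $w(V(H))/r<\gamma+\eta$, which
proves the assertion.
\end{proof}

\section{Proof of Corollary~\ref{cor:minor}}

It remains to bound the order of a suitable minor. For this we use the contraction argument of
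Thomassen~\cite{Tho83} and the counting argument of Alon~\cite{Alon}, in a form that tolerates antiparallel arcs.

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Among the butterfly minors of~$D$ with minimum out-degree at least~$d$, let~$M$ be one with the fewest vertices
and, subject to this, the fewest arcs. Let~$n$ be its order. All neighborhoods below are taken in~$M$. Every vertex
of~$M$ has out-degree exactly~$d$, since surplus arcs could be deleted. Every vertex has an in-neighbor, since
otherwise it could be deleted.

\begin{claim}\label{c9}
For every~$v\in V(M)$, the set $Z_v\coloneqq N^-(v)\cup\{v\}$ contains the vertex set of a cycle of~$M$.
\end{claim}
\begin{claimproof}
This is clear if~$v$ lies on a cycle of length~$2$, so assume that it does not. Suppose that some~$u\in N^-(v)$
has no in-neighbor in~$N^-(v)$. Delete all arcs leaving~$u$ except~$(u,v)$, and contract this arc. The new vertex
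has out-neighborhood~$N^+(v)$. No other vertex loses an out-neighbor, as none has arcs to both~$u$ and~$v$. This
contradicts the choice of~$M$. Hence~$M[N^-(v)]$ has minimum in-degree at least~$1$, and so it contains a cycle.
\end{claimproof}

Let~$G$ be the undirected graph on~$V(M)$ in which distinct vertices~$v$ and~$v'$ are adjacent
if~$Z_v\cap Z_{v'}\ne\varnothing$. Each vertex of~$M$ belongs to exactly~$d+1$ of the sets~$Z_v$, so~$G$ has at
most~$n\binom{d+1}2$ edges. By Tur\'an's theorem, $G$ has an independent set of size at least~$n/(d^2+d+1)$.
If~$n\ge d(d^2+d+1)$, then Claim~\ref{c9} gives~$d$ vertex-disjoint cycles in~$M$, and these form a forest of
$d\ge\gamma d$ cycles. Otherwise~$n\le3d^3$, and Theorem~\ref{thm:round}\,\ref{round-lower} gives a forest in~$M$
with at least $\gamma d-16\,d^{4/5}(\ln(3d^3))^{2/5}$ cycles.
\end{proof}

\paragraph*{AI Disclosure.} The proofs and the text of this paper were produced by an AI system.

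\begin{thebibliography}{BMS{\textsuperscript{+}}26}

\bibitem[AY26]{AY}
J.~Ai and X.~Yi.
The Bermond--Thomassen conjecture for sufficiently large~$k$.
arXiv:2612.36586, 2026.

\bibitem[Alo96]{Alon}
N.~Alon.
Disjoint directed cycles.
\emph{J. Combin. Theory Ser. B}, 68:167--178, 1996.

\bibitem[BWW26]{BWW}
J.~Bang-Jensen, G.~Wang, and Y.~Wang.
An asymptotic bound for the Bermond--Thomassen conjecture.
arXiv:2610.11517, 2026.

\bibitem[BT81]{BT}
J.-C.~Bermond and C.~Thomassen.
Cycles in digraphs---a survey.
\emph{J. Graph Theory}, 5:1--43, 1981.

\bibitem[BMS{\textsuperscript{+}}26]{BMSSW}
S.~Bessy, M.~Muis, J.-S.~Sereni, R.~Steiner, and S.~Wiederrecht.
A relaxation of the Bermond-Thomassen conjecture.
arXiv:2608.12948, 2026.

\bibitem[Buc18]{Bucic}
M.~Buci\'c.
An improved bound for disjoint directed cycles.
\emph{Discrete Math.}, 341:2231--2236, 2018.

\bibitem[CH78]{CH}
L.~Caccetta and R.~H\"aggkvist.
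On minimal digraphs with given girth.
\emph{Congr. Numer.}, 21:181--187, 1978.

\bibitem[HTY08]{HTY}
F.~Havet, S.~Thomass\'e, and A.~Yeo.
Ho\`ang--Reed conjecture holds for tournaments.
\emph{Discrete Math.}, 308:3412--3415, 2008.

\bibitem[HR87]{HR}
C.~T.~Ho\`ang and B.~Reed.
A note on short cycles in digraphs.
\emph{Discrete Math.}, 66:103--107, 1987.

\bibitem[LPS09]{LPS}
N.~Lichiardopol, A.~P\'or, and J.-S.~Sereni.
A step toward the Bermond--Thomassen conjecture about disjoint cycles in digraphs.
\emph{SIAM J. Discrete Math.}, 23:979--992, 2009.

\bibitem[She02]{Shen}
J.~Shen.
On the Caccetta--H\"aggkvist conjecture.
\emph{Graphs Combin.}, 18:645--654, 2002.

\bibitem[Tho83]{Tho83}
C.~Thomassen.
Disjoint cycles in digraphs.
\emph{Combinatorica}, 3:393--396, 1983.

\bibitem[Tho85a]{Tho85a}
C.~Thomassen.
The 2-linkage problem for acyclic digraphs.
\emph{Discrete Math.}, 55:73--87, 1985.

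\bibitem[Tho85b]{Tho85b}
C.~Thomassen.
Even cycles in directed graphs.
\emph{European J. Combin.}, 6:85--89, 1985.

\bibitem[Wel10]{Welhan}
M.~Welhan.
The Ho\`ang--Reed conjecture for $\delta^+=3$.
\emph{Discrete Math.}, 310:1932--1939, 2010.

\end{thebibliography}

\end{document}
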